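\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb F}\newcommand{\G}{\mathbb G}\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\FF}{\mathcal F}\newcommand{\MM}{\mathcal M}\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\la}{\lambda}\newcommand{\eps}{\epsilon}\newcommand{\ov}{\overline}
\newcommand{\Sw}{\operatorname{Sw}}\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\inv}{\operatorname{inv}}\newcommand{\pr}{\operatorname{pr}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\vspace{3mm}\noindent{\bf Remark.}}{\vspace{3mm}}

\title{Fourier transform of elementary sheaves over a finite field}
\author{Claude}
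\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\sc Introduction}
\bigskip

In \cite{EKP} Etingof, Kazhdan and Polishchuk asked when a function
$$C\psi(Q(x))\prod_j\chi_j(P_j(x))$$
has a Fourier transform of the same form. Here the phase $Q$ is a rational function, the $P_j$ are polynomials, $\psi$ is an additive character and the $\chi_j$ are multiplicative characters. Over a finite field of characteristic $p$ such an expression defines a simple perverse sheaf $K(Q,L)$, where $L=\bigotimes L_{\chi_j}(P_j)$. We call these sheaves elementary.

The main theorem of Kazhdan and Polishchuk (\cite{KP}, Theorem 4.1.3) treats the monomials $Q=a\prod x_i^{n_i}$, $L=\bigotimes L_{\chi_i}(x_i)$, with $n_i$ prime to $p$. It says that the Fourier transform is monomial if, for some character $\nu$,
\begin{equation}\label{KPcond}
\sum_i D_{\chi_i,n_i}=(1)\pm(\nu).
\end{equation}
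This is an equality of divisors on the group of characters (see the notation below). The same authors found similar identities containing norms (\cite{KP}, Theorem 5.2.2) and relative invariants of regular prehomogeneous spaces (\cite{KP2}, Theorem 1.4). In this paper we drop the assumption that the phase is monomial, and we give conditions that are necessary as well as sufficient.

In section \ref{div-sec} we attach to every homogeneous phase $Q$ and every $L$ an integer $\rho$ and a divisor $D$. They do not involve $\psi$, and they come from the vanishing cycles and the monodromy of $Q$ on a generic affine hyperplane. Our main result, Theorem \ref{main} in section \ref{main-sec}, holds in every characteristic:
\begin{center}
{\it the Fourier transform of $K(Q,L)$ is again homogeneous and elementary\\
if and only if $\rho=1$ and $D=(1)\pm(\nu)$.}
\end{center}
Homogeneity refers here to a torus which rescales $Q$ non-trivially; if $\deg Q\neq0$ the scalars will do. For monomials the condition is (\ref{KPcond}), now with arbitrary non-zero exponents. More generally, each variable $x_i$ can be replaced by an arbitrary form $F_i$. The condition then says that all the $F_i$ are homaloidal and that an explicit analogue of (\ref{KPcond}) holds (Corollary \ref{forms}). We also find identities with norms that are not covered by \cite{KP}.

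In section \ref{gen-sec} we assume nothing about the phase or about the shape of the transform. Let $\xi$ be a generic linear form, and let $\kappa$ be the absolute value of the Euler characteristic of the set $Q+\xi\ne0$ in the domain of $Q$ and $L$. Theorem \ref{general} says that
\begin{center}
{\it for $p>\kappa+2$ the Fourier transform of $K(Q,L)$ is elementary\\
if and only if $\beta(Q,L)=1$,}
\end{center}
where $\beta(Q,L)$ is an Euler characteristic of the intersection complex of the graph of $Q$. The bound is optimal: for every odd $p$ the criterion fails in an example with $p=\kappa+2$. It follows that for $\deg Q\ne1$ and $p$ beyond an explicit bound, the condition of the main theorem detects all elementary transforms. In both theorems, if $p$ is odd and the Hessian of $Q$ is non-zero, the transform is given exactly by the stationary phase formula (Theorem \ref{phase}). Finally, every homaloidal form of degree $m\ge2$ over a number field, prehomogeneous or not, gives identities with the phase $F(x)/(t_1\cdots t_{m-2})$ for almost all $p$ (Corollary \ref{homal}). We do not obtain a criterion for inhomogeneous phases when $p\le\kappa+2$.

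Several ideas come from earlier work. The use of Katz's hypergeometric sheaves in this problem is due to \cite{KP2} and to \cite{KP}, 4.2, where the converse for monomials with exponents prime to $p$ is nearly implicit. The ranks of their higher-dimensional analogues were recently computed in \cite{RL}. Locating a critical point by vanishing cycles is the method of \cite{KP2}, and the birationality of the gradient map is the semiclassical condition of \cite{EKP}. That ranks of Fourier transforms are topological for large $p$ goes back to \cite{KL}. Our formula for $D$ is a version of A'Campo's formula \cite{AC}; compare the Mellin determinants of \cite{Lo}. For prehomogeneous spaces the corresponding Gauss sums were expressed through the $b$-function in \cite{DG}.

\medskip
\noindent{\it Notation}. We fix $k=\F_q$, a non-trivial additive character $\psi$ of $k$, a prime $l\ne p$ and an isomorphism $\Ql\simeq\C$. Sheaves are objects of the derived category of constructible $\Ql$-sheaves. The letter $e$ denotes the Euler characteristic with compact supports. For an integer $m\neq0$ we write $\langle m\rangle$ for the prime-to-$p$ part of $|m|$. The $m$-th power map of $\G_m$ is denoted by $[m]$.

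We write $X$ for the group of tame characters of $\pi_1(\G_{m,\ov k})$, and $L_\la$ for the sheaf attached to $\la\in X$. A divisor is a finite integral combination of points $(\la)$ of $X$, and $\ov D$ is the image of $D$ under inversion. We set
$$D_{\chi,m}=\operatorname{sgn}(m)\sum_{\la^m=\chi}(\la),\qquad D_{\chi,0}=0.$$
In \cite{KP} the condition (\ref{KPcond}) is written with all characters inverted.

Throughout, $V$ is a vector space of dimension $n$ over $k$, and $\Omega$ is an algebraic closure of the function field $k(V^*)$. Unless stated otherwise, $\xi\in V^*(\Omega)$ is the generic linear form.

\section{Fourier transform}

\subsection{Elementary sheaves}

Let $j:U\to V$ be the embedding of the complement to a hypersurface (possibly empty). For a regular function $Q$ and a smooth sheaf $L$ of rank 1 on $U$ set
$$K^!(Q,L)=j_!(L_\psi(Q)\otimes L[n]),\qquad K(Q,L)=j_{!*}(L_\psi(Q)\otimes L[n]).$$
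We call $L$ {\it Kummer} if its character has finite order prime to $p$. Over $\ov k$ such a sheaf is a product of sheaves $L_{\chi_j}(P_j)$, where the $P_j$ define the components of $V\setminus U$. A sheaf is {\it elementary} if, up to a geometrically constant factor of rank 1, it has the form $K(Q,L)$ with $L$ Kummer. From now on $L$ is always Kummer.

We denote the Fourier--Deligne transform by $\FF$, and the partial transform along $V$ on a product $V\times S$ by $\FF_V$. We will use the following facts.

\smallskip\noindent
(F1) $\FF_V$ is a $t$-exact equivalence. It commutes with pull-back and with $!$-push-forward in $S$, and it raises weights by $n$ (\cite{KL}, \cite{La}).

\smallskip\noindent
(F2) Let $i$ be an affine locally closed embedding and $A$ a pure perverse sheaf. Then $i_{!*}A$ is the quotient of top weight of $i_!A$ (\cite{BBD}, 5.3).

\smallskip\noindent
(F3) Tensoring with a Kummer sheaf does not change Euler characteristics (Deligne, see \cite{Il}).

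\smallskip\noindent
(F4) Let $A$ be a perverse sheaf on a curve $C=\A^1\setminus\{\text{point}\}$, with vanishing cycles $\Phi_s(A)$. Then
$$e(C,A)=\sum_{s\in C}\dim\Phi_s(A)+\sum_{s\in\PP^1}\Sw_s(A)$$
(Grothendieck--Ogg--Shafarevich). The sheaf $A$ is smooth at $s$ if and only if $\Phi_s(A)=0$, that is, if and only if its stalk at $s$ has the generic Euler characteristic.

\smallskip\noindent
(F5) Let $A$ be a perverse sheaf on $\A^1$ over a perfect field. If $A$ is smooth and its breaks at $\infty$ are at most 1, then $\FF(A)$ has finite support (\cite{La}, 2.3.1.1). In general, the representation of the decomposition group at $\infty$ on $\FF(A)$ is a direct sum of local terms indexed by the closed points of $\PP^1$. The term at $s\in\A^1$ depends only on $s$ and on the Galois module $\Phi_s(A)$, and its dimension is at least $\deg(s)\dim\Phi_s(A)$ (\cite{La}, 2.3.3.1, 2.4.3).

\subsection{Hypergeometric sheaves}

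Let $\RR$ be the Grothendieck group of sheaves on $\G_m$ over $\Omega$, taken modulo the classes of the $L_\la$. It is a ring under the $!$-convolution $*$, and $e:\RR\to\Z$ is a ring homomorphism. For a sheaf $A$ on $\A^1$ the symbols $[A]$ and $e(A)$ refer to its restriction to $\G_m$.

For a perverse sheaf $A$ let $D(A)$ be the sum of the tame characters occurring in the local monodromy of $A[-1]$ at $0$, minus the corresponding sum at $\infty$. At both points $(\la)$ stands for the local monodromy of $L_\la$. Thus $D$ extends to an additive function on $\RR$. The following results are due to Katz (\cite{Ka}, 8.4.2, 8.4.7, 8.5.2, 8.5.3).

\smallskip\noindent
(H1) A simple perverse sheaf $A$ on $\G_m$ has $e(A)\ge0$, with equality only for $A=L_\la[1]$.

\smallskip\noindent
(H2) The classes of simple perverse sheaves with $e=1$ form a group under $*$, and $D$ is a homomorphism on this group. We call these classes {\it hypergeometric}.

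\smallskip\noindent
(H3) Let $A$ be simple with $e(A)=1$, and write $D(A)=D^+-D^-$ with $D^\pm$ effective and disjoint. The generic rank of $A$ is $\max(\deg D^+,\deg D^-)$. Moreover, $A$ is smooth of rank 1 if and only if $D(A)=\eps(\la)$ with $\eps=\pm1$. In that case $A=L_\psi(cs^\eps)\otimes L_\la[1]$ for some $c\ne0$.

\smallskip
By (H1), every perverse sheaf with $e=1$ has a hypergeometric class. This applies to
$$\Gamma_{\chi,m}=[m]_!(L_\chi\otimes L_\psi)[1],$$
and $D(\Gamma_{\chi,m})=D_{\chi,m}$, whether or not $p$ divides $m$. For $m=0$ we get the unit of $\RR$.

For a sheaf $A$ on $\A^1$ one has $[\FF(A)]=[\inv^*A]*[\Gamma_{1,1}]$, where $\inv$ is the inversion. Hence $e(\FF(A))=e(A)$, and if $[A]$ is hypergeometric then
\begin{equation}\label{DF}
D(\FF(A))=(1)-\ov{D(A)}.
\end{equation}

\subsection{Conjugation}\label{conj}

For $c\in\Z_p^*$ let $b\in\F_p^*$ be its residue. Choose an automorphism $\sigma_c$ of $\C$ which fixes the roots of unity of order prime to $p$ and raises those of $p$-power order to the power $c$.

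Let $\phi$ be a function on $U$ defined over a finite field. Then $\sigma_c$ takes the $L$-function of $L\otimes L_\psi(\phi)$ to that of $L\otimes L_\psi(b\phi)$. So these two sheaves have the same Euler characteristic. If both have cohomology with compact supports only in degree $n$, then $\sigma_c$ also matches their Frobenius eigenvalues of weight $n$, because weights are preserved by conjugation (\cite{De}, 3.3.4).

Now let $\theta$ be the character of a smooth rank 1 sheaf on a smooth variety over $k$. It is the product of a character of finite order and a geometrically trivial one (\cite{De}, 1.3.4). Let $\theta_p$ be the $p$-primary part of its restriction to the geometric fundamental group. Suppose that the values of another character $\theta'$ on Frobenius elements are obtained from those of $\theta$ by applying $\sigma_c$. Then Chebotarev's theorem gives
\begin{equation}\label{theta}
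\theta'_p=\theta_p^{\,c}.
\end{equation}

\begin{lem}\label{rankone}
The sheaf $\FF(K(Q,L))$ is elementary if and only if its generic rank is $1$.
\end{lem}

\begin{proof}
Only the ``if'' part needs proof. By (F1) and (F2), at the closed points $\xi$ of a dense open set the stalk of $\FF(K(Q,L))[-n]$ is the part of weight $n$ in $H^n_c(U,L\otimes L_\psi(Q+\xi))$. Let $\theta$ be the character of this rank 1 sheaf. Its Frobenius values are fixed by $\sigma_{1+p}$, so $\theta_p^{\,p}=1$ by (\ref{theta}). Hence, up to a constant twist, $\theta$ is the product of an Artin--Schreier character and a Kummer character. Finally, $\FF(K(Q,L))$ is simple, so it is the Goresky--MacPherson extension of its restriction to any dense open set.
\end{proof}

\subsection{Main lemma}

Let $\gamma:U\to V\times\A^1$, $x\mapsto(x,Q(x))$, be the graph of $Q$, and let $s$ be the coordinate on $\A^1$. Set
$$\MM^!=\gamma_!L[n],\qquad \MM=\gamma_{!*}L[n],\qquad \GG^!=\FF(\MM^!),\qquad\GG=\FF(\MM).$$
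The last two sheaves live on $V^*\times\A^1$, and we write $a$ for the coordinate dual to $s$. The sheaf $\GG$ is geometrically simple. The restriction of $\GG^!$ to $V^*\times\{a\}$ is $\FF(K^!(aQ,L))[1]$.

\begin{lem}\label{special}
Suppose that $\GG^!$ is smooth at the generic point of $V^*\times\{a\}$. Then $\FF(K(aQ,L))[1]$ and $\GG|_{V^*\times\{a\}}$ are isomorphic on a dense open set.
\end{lem}

\begin{proof}
By (F1) and (F2), near this point both are the quotient of top weight of the same smooth sheaf.
\end{proof}

The {\it generic fiber} of a perverse sheaf $\mathcal A$ on $V^*\times C$, where $C$ is a curve, is the perverse sheaf $\mathcal A|_{\{\xi\}\times C}[-n]$ on $C_\Omega$. Taking the generic fiber is an exact functor.

\begin{lem}\label{mainlemma}
Let $\mathcal A$ be a simple perverse sheaf on $V^*\times\G_m$ with generic fiber $A$.

\noindent(i) If $e(A)=1$, or if $A$ has generic rank $1$, then $A$ is simple.

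\noindent(ii) Suppose that $A\simeq L_\psi(ca^\eps)\otimes L_\nu[1]$ with $c\in\Omega$ and $\eps=\pm1$. Then $\nu$ is a character of $k^*$, and $Q^*=c^r$ lies in $k(V^*)$ for some power $r$ of $q$. Moreover, there is a smooth sheaf $L^*$ of rank $1$ on a dense open set $U^*\subset V^*$ such that
$$\mathcal A|_{U^*\times\G_m}\simeq L_\psi(a^{\eps r}Q^*)\otimes L_\nu(a)\otimes L^*[n+1].$$
\end{lem}

\begin{proof}
(i) Over $k(V^*)$ the fiber of $\mathcal A$ is simple or zero. By Clifford's theorem $A$ is a direct sum of simple sheaves, which are permuted transitively by $\operatorname{Aut}(\Omega/k(V^*))$. They all have the same Euler characteristic and the same rank.

(ii) The sheaf $A$ determines $c$ and $\nu$, so both are fixed by $\operatorname{Aut}(\Omega/k(V^*))$. This means that $\nu^q=\nu$ and that $c$ is purely inseparable over $k(V^*)$. Note that $L_\psi(ca^\eps)\simeq L_\psi(c^ra^{\eps r})$. Thus, generically, $\mathcal A$ differs from $L_\psi(a^{\eps r}Q^*)\otimes L_\nu(a)[n+1]$ by a character which is trivial on the geometric generic fiber. Such a character comes from a sheaf $L^*$ on an open set $U^*\subset V^*$, and we may assume that $Q^*$ is regular there. The isomorphism extends to $U^*\times\G_m$, since both sides are simple.
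\end{proof}

\section{The divisor of a homogeneous function}\label{div-sec}

\subsection{Definition}\label{defn}

In this section and the next, $Q$ is non-constant and invertible on $U$. We also assume that $U$ is stable under a torus $T\subset GL(V_{\ov k})$ containing the scalars. The equations of the components of $V\setminus U$ are then eigenfunctions of $T$. Hence $Q(\tau x)=w(\tau)Q(x)$ for a character $w$ of $T$.

For the same reason $L$ is {\it $T$-homogeneous}: its pull-back under the action map is geometrically $L_T\boxtimes L$, where $L_T$ is a tame sheaf of rank 1 on $T$. On the scalars $w$ is the $d$-th power, where $d=\deg Q$, and $L_T$ is $L_\mu$ for some $\mu\in X$. The sheaves $\MM^!$ and $\MM$ are homogeneous in the same way for the action $\tau(x,s)=(\tau x,w(\tau)s)$. Therefore, on $T\times V^*\times\A^1$ over $\ov k$,
\begin{equation}\label{equiv}
\GG(\tau^t\xi,w(\tau)a)\simeq L_T^{-1}(\tau)\otimes\GG(\xi,a),
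\end{equation}
and likewise for $\GG^!$.

Let $\pr$ be the projection to the coordinate $s$. Consider the following sheaves on $\G_m$ over $\Omega$:
$$N_0=\MM|_{\{0\}\times\G_m},\qquad N_1=\pr_!\bigl(\MM|_{\{\xi(x)=1\}\times\G_m}\bigr)[-1],\qquad N=N_0\oplus N_1.$$
We define
\begin{equation}\label{rhoD}
\rho(Q,L)=e(N),\qquad D(Q,L)=D_{\mu,d}+D(N).
\end{equation}
The divisor $D(Q,L)$ will be used only when $\rho(Q,L)=1$.

Let $H=\pr_!(\MM\otimes L_\psi(\xi(x)))$ be the generic fiber of $\FF_V(\MM)$. Then $G=\FF(H)$ is the generic fiber of $\GG$. Starting from $\MM^!$ we get in the same way $N^!$, $H^!$ and $G^!$. Note that
$$N^!=(Q|_W)_!L[n-1],\qquad\text{where } W=U\cap\{\xi(x)=1\}.$$
By (F3), $e(N^!)$ is equal to
$$\rho(U):=(-1)^{n-1}e(W).$$

\begin{lem}\label{HN}
One has $[H]=[\Gamma_{\mu,d}]*[N]$ and $[H^!]=[\Gamma_{\mu,d}]*[N^!]$ in $\RR$. Hence $e(G)=e(H)=\rho(Q,L)$ and $e(G^!)=e(H^!)=\rho(U)$. If $\rho(Q,L)=1$ then $D(H)=D(Q,L)$.
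\end{lem}

\begin{proof}
We cut $V$ into three pieces and use the homogeneity of $\MM$.

The piece $\xi(x)\ne0$ is the product of $\G_m$ and the hyperplane $\xi(x)=1$. It contributes $\Gamma_{\mu,d}*N_1$ to $H$.

The set $\{\xi(x)=0,\ x\neq0\}$ is a disjoint union of pieces $\G_m\times\A^i$. Each contributes a convolution with $[d]_!L_\mu$, and the class of this sheaf in $\RR$ is zero, also for $d=0$.

The origin contributes $N_0$. If $d=0$ then $\Gamma_{\mu,d}$ is the unit. If $d\ne0$ then $[d]^*N_0$ is the tensor product of $L_\mu$ and a constant complex, so $[N_0]=0$. In both cases $[N_0]=[\Gamma_{\mu,d}]*[N_0]$.

The same proof works for $H^!$. Finally, if $e(H)=1$ then $[H]$ is hypergeometric, since $H$ is perverse. By (H2) the class $[N]$ is then hypergeometric too, and $D(H)=D_{\mu,d}+D(N)$.
\end{proof}

\subsection{The non-resonant case}

We call $(U,Q,L)$ {\it non-resonant} if the perverse sheaf $j_!(L\otimes L_\la(Q))[n]$ on $V_{\ov k}$ is simple for at least one $\la\in X$. In this case the invariants can be computed without intersection complexes.

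\begin{prop}\label{nonres}
In the non-resonant case $[H]=[H^!]$ and $[N]=[N^!]$. In particular, $\rho(Q,L)=\rho(U)$.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the kernel of $\MM^!\to\MM$ on $V\times\G_m$. It is supported over $V\setminus U$. The projection $\pi:V\times\G_m\to V$ is affine, so $\pi_!$ is left $t$-exact (\cite{BBD}, 4.1.2). Therefore ${}^pH^0\pi_!(\mathcal Z\otimes L_\la(s))$ is a subobject of
$$\pi_!(\MM^!\otimes L_\la(s))=j_!(L\otimes L_\la(Q))[n].$$
The latter sheaf is simple and has full support, so this subobject is zero.

Let $Z$ be the generic fiber of $\FF_V(\mathcal Z)$. By (F1) we get $H^0_c(\G_m,Z\otimes L_\la)=0$. The only other cohomology group is $H^1_c$, so $e(Z)\le0$. By (H1) all constituents of $Z$ have the form $L_{\la'}[1]$. Hence $[H]=[H^!]$. Since $[\Gamma_{\mu,d}]$ is invertible, also $[N]=[N^!]$.
\end{proof}

Suppose now that $\ov W$ is a smooth compactification of $W$ whose boundary is a divisor with strict normal crossings. For a component $E$ of the boundary let $E^\circ$ be the set of its points lying on no other component. Let $n_E$ be the order of $Q$ along $E$, and let $\chi_E\in X$ be the monodromy of $L$ around $E$.

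\begin{prop}\label{campo}
In the non-resonant case
$$D(Q,L)=D_{\mu,d}+(-1)^n\sum_Ee(E^\circ)\,D_{\chi_E,n_E}.$$
\end{prop}

\begin{proof}
We compute $D(N^!)$ by A'Campo's method. Blowing up the intersection of two boundary components does not change the right-hand side. Indeed, the old strata $E^\circ$ are preserved, and the new one is a $\G_m$-bundle. So we may assume that $Q$ extends to a morphism $\ov W\to\PP^1$.

Let $i:W\to\ov W$ be the embedding. The sheaves $i_!L$ and $Ri_*L$ have the same class in the Grothendieck group. Hence the virtual multiplicity of $\la$ in the monodromy of $(Q|_W)_!L$ at $0$ is the Euler characteristic of the $\la$-part of the tame nearby cycles of $Ri_*L$ on the fiber over $0$.

These nearby cycles are computed by Abhyankar's lemma and purity, as in \cite{SGA7}, I.3.3. The $\la$-part vanishes along a stratum unless $L\otimes L_{\la^{-1}}(Q)$ is unramified there. On such a stratum, lying on $m$ components, its cohomology sheaves are this rank 1 sheaf tensored with the exterior powers of $\Ql^{\,m-1}$. So the strata with $m>1$ contribute zero. By (F3), a stratum $E^\circ$ with $n_E>0$ contributes $e(E^\circ)$ if $\la^{n_E}=\chi_E$, and zero otherwise.

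The computation at $\infty$ is the same. The sign $(-1)^n$ comes from the shift in $N^![-1]$.
\end{proof}

\subsection{Products of forms}

Let $F$ be a non-constant homogeneous polynomial and $U=\{F\ne0\}$. We write $\rho(F)=\rho(U)$, and we call $F$ {\it homaloidal} if $\rho(F)=1$. In characteristic zero $\rho(F)$ is the degree of the gradient map $\PP V\dashrightarrow\PP V^*$ (\cite{DP}, Theorem 1), so this is the usual notion.

For all but finitely many $\la$ the natural map
$$j_!(L\otimes L_\la(F))\to Rj_*(L\otimes L_\la(F))$$
is an isomorphism (\cite{KL}, 6.5.2; \cite{GL}, 2.3.1; see also \cite{KP2}, Lemma 2.1). Hence $(U,F,L)$ is non-resonant.

\begin{lem}\label{effective}
If $F$ is homaloidal then the divisor $D(F,L)$ is effective.
\end{lem}

\begin{proof}
The graph of $F|_U$ is closed in $V\times(\PP^1\setminus\{0\})$. So for every $\la$ the extension of $\MM\otimes L_\la(s)$ by zero across $s=\infty$ is simple. By (F1) the same holds after applying $\FF_V$. Passing to the generic fiber, we see that $H\otimes L_\la$ has no inertia invariants at $\infty$. Thus no tame character occurs in $H$ at $\infty$, and $D(H)\ge0$.
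\end{proof}

\begin{prop}\label{product}
Let $V=\bigoplus V_i$, let $F_i$ be a non-constant form on $V_i$, and let $L_i$ be a Kummer sheaf on $\{F_i\ne0\}$. Set
$$Q=a\prod_iF_i^{n_i},\qquad L=\boxtimes_iL_i,\qquad U=\prod_i\{F_i\neq0\},$$
where $a\in k^*$ and the $n_i$ are non-zero integers. Then $\rho(Q,L)=\rho(U)=\prod\rho(F_i)$. If all the $F_i$ are homaloidal, then
$$D(Q,L)=\sum_i\ \sum_{\alpha\in D(F_i,L_i)}D_{\alpha,n_i},$$
where the points $\alpha$ are counted with their multiplicities.
\end{prop}

\begin{proof}
For all but finitely many $\la$, the $!$- and $*$-extensions of every sheaf $L_i\otimes L_{\la^{n_i}}(F_i)$ agree. By the K\"unneth formula the same holds for their external product. So $(U,Q,L)$ is non-resonant.

Let $H^!_i$ be the sheaf attached to $(F_i,L_i)$. Again by the K\"unneth formula, $H^!$ is a translate of the convolution of the sheaves $[n_i]_!H_i^!$. This gives the formula for $\rho$.

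Suppose that $F_i$ is homaloidal. By (H2) and (H3), the class $[H_i^!]$ is a translate of the convolution of the $[\Gamma_{\alpha,1}]$ over $\alpha\in D(F_i,L_i)$. It remains to note that $[n_i]_!$ commutes with convolution and takes $\Gamma_{\alpha,1}$ to $\Gamma_{\alpha,n_i}$.
\end{proof}

\section{Homogeneous identities}\label{main-sec}

\subsection{Main theorem}

We keep the assumptions of \ref{defn}. The torus $T$ acts on $V^*$ by the transposed operators.

\begin{thm}\label{main}
Assume that the character $w$ is non-trivial. In any characteristic the following conditions are equivalent.

\noindent(i) Over $\ov k$ one has $\FF(K(Q,L))\simeq K(Q^*,L^*)$, where $Q^*$ is zero or an eigenfunction of $T$, and $L^*$ is a $T$-homogeneous sheaf of rank $1$.

\noindent(ii) $\rho(Q,L)=1$, and $D(Q,L)=(1)+\eps(\nu)$ for some $\eps=\pm1$ and $\nu\in X$.

\noindent If they hold, then $\nu$ is a character of $k^*$, and $Q^*$, $L^*$ can be chosen over $k$ so that for every $a\in k^*$
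\begin{equation}\label{identity}
\FF(K(aQ,L))\simeq(L_{\nu^{-1}})_a\otimes K(a^{-\eps}Q^*,L^*).
\end{equation}
This sheaf is elementary.

Furthermore, assume only that $\rho(Q,L)=1$, and write $D(Q,L)-(1)=D^+-D^-$ with $D^\pm$ effective and disjoint. Then the generic rank of $\FF(K(Q,L))$ is $\max(\deg D^+,\deg D^-)$.
\end{thm}

\begin{proof}
The locus where $\GG^!$ is not smooth is a proper closed subset of $V^*\times\A^1$, and by (\ref{equiv}) it is $T$-stable. Since $w\neq1$, it contains no slice $V^*\times\{a\}$ with $a\ne0$. So Lemma \ref{special} applies to every $a\neq0$. In the rest of the proof we restrict $\GG$ and $G$ to $a\neq0$.

Suppose that $\rho(Q,L)=1$. By Lemmas \ref{HN} and \ref{mainlemma}(i), the sheaf $G$ is simple with $e(G)=1$. By (\ref{DF}),
\begin{equation}\label{DG}
D(G)=(1)-\ov{D(Q,L)}.
\end{equation}
The formula for the rank now follows from (H3).

\smallskip\noindent
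(ii)$\Rightarrow$(i). By (\ref{DG}) and (H3) we have $G\simeq L_\psi(ca^{-\eps})\otimes L_{\nu^{-1}}[1]$ with $c\ne0$. Lemma \ref{mainlemma}(ii) gives
\begin{equation}\label{family}
\GG|_{U^*\times\G_m}\simeq L_\psi(a^{-\eps r}Q^*)\otimes L_{\nu^{-1}}(a)\otimes L^*[n+1].
\end{equation}
Substitute this into (\ref{equiv}). Comparing the wild parts in the variable $a$, we get $Q^*(\tau^t\xi)=w(\tau)^{\eps r}Q^*(\xi)$. The remaining factors then show that $L^*$ is $T$-homogeneous, after a suitable choice of $U^*$.

For $a\in k^*$ we have $a^r=a$. So Lemma \ref{special} gives (\ref{identity}) on a dense open set, and hence everywhere, because both sides are simple. The sheaf is elementary by Lemma \ref{rankone}.

\smallskip\noindent
(i)$\Rightarrow$(ii). Choose a one-parameter subgroup $\tau(u)$ of $T$ such that $w(\tau(u))=u^m$ with $m\ne0$. Write $Q^*(\tau(u)^t\xi)=u^{m^*}Q^*(\xi)$, taking $m^*=0$ if $Q^*=0$.

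Suppose that $u\in\ov k^*$ and $u^{m^*}=1$. Then $K(Q^*,L^*)$ is invariant under $\tau(u)^t$. Since $\FF$ is an equivalence, $K(Q,L)$ is invariant under $\tau(u)$. So $L_\psi((u^m-1)Q)$ is geometrically trivial. On an orbit of our subgroup this sheaf becomes $L_\psi(c(u^m-1)v^m)$ with $c\neq0$, which is trivial only if $u^m=1$. Thus $u^{m^*}=1$ implies $u^m=1$. We conclude that $m^*\neq0$ and that $\langle m^*\rangle$ divides $\langle m\rangle$.

By Lemma \ref{special} the sheaf $G$ has generic rank 1, so it is simple by Lemma \ref{mainlemma}(i). Applying (\ref{equiv}) with $a=u^{-m}$, we find that on a dense open subset of $\G_m$
$$[-m]^*G\simeq L_\psi(Q^*(\xi)u^{m^*})\otimes L_\la[1]$$
for some $\la$. The right-hand side is smooth on $\G_m$, and $[-m]$ is \'etale up to a radicial map. So $G$ is smooth on $\G_m$, and the isomorphism holds everywhere.

Taking Euler characteristics we get $\langle m\rangle e(G)=\langle m^*\rangle$. Since $\langle m^*\rangle$ divides $\langle m\rangle$, this forces $e(G)=1$, that is, $\rho(Q,L)=1$. By (H3) we have $D(G)=\pm(\la')$ for some $\la'$, and (ii) follows from (\ref{DG}).
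\end{proof}

Combining this with Proposition \ref{product} we obtain the following explicit statement.

\begin{cor}\label{forms}
Let $Q=a\prod F_i^{n_i}$ and $L=\boxtimes L_i$ be as in Proposition \ref{product}, and let $T$ be the torus of scalings of the $V_i$. Then condition (i) of Theorem \ref{main} holds if and only if every $F_i$ is homaloidal and, for some $\nu$,
$$\sum_i\ \sum_{\alpha\in D(F_i,L_i)}D_{\alpha,n_i}=(1)\pm(\nu).$$
\end{cor}

\subsection{Examples}\label{examples}

\noindent
1. Let $F_i=x_i$ and $L_i=L_{\chi_i}$. Then $\rho(F_i)=1$ and $D(F_i,L_i)=(\chi_i)$. The eigenfunctions of $T$ are the monomials, and the $T$-homogeneous sheaves of rank 1 are the products of multiplicative characters. So for arbitrary non-zero exponents the transform is monomial if and only if (\ref{KPcond}) holds.

The rank formula and Lemma \ref{rankone} also give all the remaining cases. In every characteristic, the transform is elementary but not monomial if and only if
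$$\sum_iD_{\chi_i,n_i}=(1)+(\nu)-(\nu')\qquad\text{with }\nu\ne\nu'.$$

\smallskip\noindent
2. Let $F=\Nm:\F_{q^m}\to\F_q$, and let $L$ correspond to a character $\chi$ of $\F_{q^m}^*$. Over $\ov k$ this is the monomial $x_1\cdots x_m$ with the characters $\chi,\chi^q,\dots,\chi^{q^{m-1}}$. Hence
$$D(F,L)=\sum_{i=0}^{m-1}(\chi^{q^i}),$$
and Corollary \ref{forms} describes all monomial identities containing norms. Theorem 5.2.2 of \cite{KP} uses the divisor $m\cdot(\chi)$ instead, and its condition is not necessary.

For instance, let $q\equiv3\bmod4$ and let $\chi$ be a character of $\F_{q^2}^*$ of order 4. Consider
$$\psi(y^4/\Nm(x))\,\chi(x)\qquad\text{on }\F_q\times\F_{q^2}.$$
Its divisor is $D_{1,4}-(\chi)-(\chi^{-1})=(1)+(\chi^2)$, so its transform is again of this type. The divisor $D_{1,4}-2(\chi^{\pm1})$ does not have the form required in \cite{KP}.

\smallskip\noindent
3. Let $q\equiv1\bmod4$, let $\chi$ have order 4, and let $F=y(xy+z^2)$. This is a conic together with a tangent line, and $\rho(F)=1$. Blow up the point of tangency twice. For the line $\xi=0$, the conic, the tangent and the two exceptional curves, the pairs $(n_E,e(E^\circ))$ are
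$$(-3,-1),\quad(1,-1),\quad(1,0),\quad(2,1),\quad(4,-1).$$
Proposition \ref{campo} gives
$$D(F,\Ql)=D_{1,1}-D_{1,2}+D_{1,4}=(1)+(\chi)+(\chi^{-1}).$$
Hence $\psi(y(xy+z^2)/t)\chi(t)$ has an elementary Fourier transform.

\section{Arbitrary phases}\label{gen-sec}

\subsection{The criterion}

Now let $Q$ be any regular function on $U$. We define
$$\kappa=(-1)^ne\bigl(U\setminus\{Q(x)+\xi(x)=0\}\bigr),\qquad
\beta(Q,L)=e\bigl(\{s+\xi(x)\ne c\},\MM\bigr),$$
where $c\in\Omega$ is general. So $\beta$ is the Euler characteristic of the intersection complex of the graph on the complement to a generic affine hyperplane in $V\times\A^1$. The proof below shows that $\kappa\ge0$.

\begin{thm}\label{general}
Assume that $p>\kappa+2$. Then $\FF(K(Q,L))$ is elementary if and only if $\beta(Q,L)=1$.
\end{thm}

\begin{proof}
Let $\GG_1$ and $\GG_1^!$ be the pull-backs of $\GG$ and $\GG^!$ under the automorphism $(\xi,t)\mapsto(t\xi,t)$ of $V^*\times\G_m$. Let $G_1$ and $G_1^!$ be their generic fibers. Set
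$$\phi(x,s)=s+\xi(x),\qquad P=\phi_!\MM,\qquad P^!=\phi_!\MM^!.$$
Then $G_1=\FF(P)|_{\G_m}$ and $G_1^!=\FF(P^!)|_{\G_m}$. By (F3), $e(G_1^!)=e(P^!)=\kappa$. Since $G_1$ is a quotient of $G_1^!$, we have $0\le e(G_1)\le\kappa$.

\smallskip\noindent
{\it Step 1. The sheaves $G_1^!$ and $G_1$ are smooth on $\G_m$.}
Up to a shift, the stalk of $\GG_1^!$ at a point $(\xi,t)$ is $R\Gamma_c(U,L\otimes L_\psi(t(Q+\xi)))$. By \ref{conj} its Euler characteristic does not change when $t$ is multiplied by an element of $\F_p^*$. This holds at all closed points, hence at all points by constructibility.

So the set of singular points of $G_1^!$ is stable under $\F_p^*$. By (F4) it has at most $\kappa<p-1$ elements, and therefore it is empty. The quotient $G_1$ is then smooth as well. By Lemmas \ref{special} and \ref{rankone}, the sheaf $\FF(K(Q,L))$ is elementary if and only if $G_1$ has rank 1.

\smallskip\noindent
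{\it Step 2. If $G_1$ has rank $1$, then}
\begin{equation}\label{G1}
G_1\simeq L_\psi(c_1t)\otimes L_\la[1]\qquad\text{\it for some }c_1\in\Omega,\ \la\in X.
\end{equation}
Let $\theta$ be the character of $\GG_1$ on an $\F_p^*$-stable dense open set where $\GG_1^!$ is smooth. Its Frobenius value at a closed point is the eigenvalue of weight $n$ in the cohomology above. By \ref{conj} and (\ref{theta}) we have $\theta_p^{\,p}=1$, and the substitution $t\mapsto bt$ takes $\theta_p$ to $\theta_p^{\,b}$ for every $b\in\F_p^*$.

Hence $G_1\simeq L_\psi(\sum c_mt^m)\otimes L_\la[1]$, where $m$ runs over integers prime to $p$. The coefficients $c_m$ are uniquely determined, so $b^mc_m=bc_m$. If $c_m\ne0$, then $m\equiv1\bmod(p-1)$, and $|m|\le e(G_1)\le\kappa$ by (F4). Since $|m-1|\le\kappa+1<p-1$, we get $m=1$.

\smallskip\noindent
{\it Step 3.} For $i\ne0$ the transform of ${}^pH^iP$ is supported at $0$, so ${}^pH^iP$ is constant. Constant sheaves contribute nothing to $\beta=e(\A^1\setminus\{c\},P)$. The non-constant constituents $A$ of ${}^pH^0P$ correspond under $\FF$ to the constituents of $G_1$. By (F4) each of them contributes
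$$\sum_{s\in\A^1}\dim\Phi_s(A)+\sum_{s\in\PP^1}\Sw_s(A)\ \ge\ 1,$$
because a smooth tame sheaf on $\A^1$ is constant.

If (\ref{G1}) holds, there is only one such $A$. It is a delta-sheaf or an additive translate of the extension of $L_{\la^{-1}}[1]$, so $\beta=1$.

Conversely, let $\beta=1$. Then there is only one such $A$, and there are two possibilities. Either $A$ is smooth on $\A^1$ and $\Sw_\infty(A)=1$, or $A$ is tame and has exactly one singular point in $\A^1$. In the first case $G_1$ is non-zero and has finite support by (F5), which contradicts Step 1. In the second case $A$, being simple, is a delta-sheaf or an additive translate of the extension of some $L_\la[1]$. Then $G_1$ has rank 1.
\end{proof}

\begin{cor}\label{large}
Let $Q$ be as in \ref{defn}, with any $w$ and with $d\ne1$. Assume that $p>|d-1|\rho(U)+2$. Then $\FF(K(Q,L))$ is elementary if and only if $\rho(Q,L)=1$ and $D(Q,L)=(1)\pm(\nu)$ for some $\nu$.
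\end{cor}

\begin{proof}
By (\ref{equiv}) we have $G_1\simeq L_{\mu^{-1}}\otimes[1-d]^*G$, and likewise for $G_1^!$. So
\begin{equation}\label{kappa}
\kappa=\langle d-1\rangle\rho(U),
\end{equation}
and the proof of Theorem \ref{general} applies. If the stated condition holds, then $G$ has rank 1 by (\ref{DG}) and (H3). So does $G_1$, and the transform is elementary by Step 1.

Conversely, let the transform be elementary. By (\ref{G1}) the sheaf $G$ is smooth of rank 1 on $\G_m$, and $e(G)\le1$. Suppose that $e(G)=0$. By (H1) and Lemma \ref{mainlemma}(ii), the restriction of $\GG$ to $V^*\times\G_m$ is then an external product with some $L_\la(a)$. The same is true of its inverse transform along $V^*$. But over $U\times\G_m$ this inverse transform is $L\otimes L_\psi(aQ)[n+1]$, which is wild in $a$. This contradiction shows that $e(G)=1$. We conclude by (H3) and (\ref{DG}).
\end{proof}

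\begin{rem}
The bound in Theorem \ref{general} cannot be weakened to $p\ge\kappa+2$ for any odd $p$. Take $U=\G_m^2$, $Q=x^p/y$ and $L$ trivial. Then $D(Q,L)=D_{1,p}+D_{1,-1}=(1)-(1)$, so the transform is elementary by Example 1 of \ref{examples}. By (\ref{kappa}), $\kappa=p-2$.

The closure of the graph is the surface $sy=x^p$, which is finite and radicial over the $(s,y)$-plane. So $\MM$ is the shifted constant sheaf on it, and has Euler characteristic 1. A generic hyperplane section is the curve
$$\xi_2y^2+(\xi_1x-c)y+x^p=0.$$
It is a double cover of the $x$-line with $p$ branch points, so its Euler characteristic is $2-p$. Thus $\beta=p-1\ne1$.
\end{rem}

\subsection{Stationary phase}

Let $p$ be odd. We write $Q'$ and $Q''$ for the differential and the Hessian matrix of $Q$. For a finite extension $k'$ of $k$, let $\omega$ be the quadratic character of $k'$ and $g(\omega)$ its Gauss sum. We use the same letter $\psi$ for $\psi\circ\operatorname{Tr}_{k'/k}$. Let $f$ be the trace function of $K(Q,L)[-n]$ on $V(k')$.

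\begin{thm}\label{phase}
Assume that $\det Q''\ne0$, and that the equivalent conditions of Theorem \ref{main} or of Theorem \ref{general} hold, together with the hypotheses of that theorem. Then the map $Q'$ is birational. Moreover, there is a dense open subset of $V^*$ such that, for every $k'$ and every $k'$-point $\xi$ of this subset,
$$\sum_{x\in V(k')}f(x)\psi(\xi(x))=g(\omega)^n\,\omega\bigl(\det\tfrac12Q''(x_\xi)\bigr)\,f(x_\xi)\,\psi(\xi(x_\xi)).$$
Here $x_\xi$ is the unique solution of $Q'(x)=-\xi$ in $U$.
\end{thm}

\begin{proof}
Let $\xi$ be a $k'$-point of a sufficiently small dense open set. Define $\phi$ and $P=\phi_!\MM$ as above, now over $k'$. The sheaf $\FF(P)|_{\G_m}$ is smooth of rank 1, and geometrically it has the form $L_\psi(ct^m)\otimes L_\la[1]$. In the case of Theorem \ref{main} this follows from (\ref{family}) and (\ref{equiv}). In the case of Theorem \ref{general} it follows from (\ref{G1}) and Lemma \ref{mainlemma}(ii), and then $m>0$. By Lemma \ref{special}, the stalk at $t=1$ computes the left-hand side of our formula. As in Step 3, only ${}^pH^0P$ is non-constant.

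The function $Q+\xi$ has exactly $\deg Q'\ge1$ geometric critical points in $U$, and all of them are non-degenerate. Compactify $\phi$ on the support of $\MM$, and extend $\MM$ by zero. Each critical point is an isolated point of the support of the vanishing cycles. So it contributes a one-dimensional direct summand to $\Phi_s(P)$, where $s$ is its critical value (\cite{SGA7}, XV.2.2.5). Since $\FF(P)$ has rank 1, (F5) shows that there is exactly one critical point $x_\xi$. In particular $Q'$ is birational, and $x_\xi$ is defined over $k'$. Moreover, the monodromy of $\FF(P)$ at $\infty$ is the local term of $x_\xi$.

Let $s_0$ be the critical value, and let $B(y)=\frac12Q''(x_\xi)(y,y)$. By the Morse lemma (\cite{SGA7}, XV.1.3.2), the function $Q+\xi$ on the henselization of $U$ at $x_\xi$ is isomorphic over $k'$ to $s_0+B$. On this henselization $L$ is constant with fiber $L_{x_\xi}$. Consider the model
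$$P_0=(s_0+B)_!\Ql[n]\otimes L_{x_\xi}.$$
The sheaf $\FF(P_0)|_{\G_m}$ is smooth of rank 1 and tame at $0$, and it corresponds to the Gaussian sum
\begin{equation}\label{model}
\operatorname{Tr}(\operatorname{Frob},L_{x_\xi})\sum_y\psi(t(s_0+B(y)))
=\operatorname{Tr}(\operatorname{Frob},L_{x_\xi})\,\psi(ts_0)\,g(\omega)^n\,\omega(t^n\det B).
\end{equation}
The argument of the previous paragraph applies to $P_0$ too. So $\FF(P)$ and $\FF(P_0)$ define the same character of the decomposition group at $\infty$.

We claim that $\FF(P)$ is also tame at $0$. This needs proof only in the case of Theorem \ref{main}. There $Q''(x)x=(d-1)Q'(x)$, so $d\neq1$ in $k$. Hence $s_0=(1-d)Q(x_\xi)\neq0$. By (\ref{model}) the common character at $\infty$ is wild. Thus $m>0$, which proves the claim.

The ratio of our two rank 1 sheaves is therefore smooth on $\PP^1\setminus\{0\}$, tame at $0$ and trivial at $\infty$. Hence it is trivial. It remains to put $t=1$ in (\ref{model}).
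\end{proof}

In particular, for monomials and odd $p$ the product of Gauss sums in Theorem 4.1.3 of \cite{KP} reduces to a power of the quadratic Gauss sum, times values of the characters.

\subsection{Homaloidal forms}

Let $F$ be a form of degree $m\ge2$ over a number field. For almost all primes we consider its reduction, over a finite field $k$ large enough to contain the characters $\alpha_i$ below.

\begin{cor}\label{homal}
For almost all primes the following holds. If $F$ is not homaloidal, then for no choice of characters does
\begin{equation}\label{Ft}
\psi\Bigl(\frac{F(x)}{t_1\cdots t_{m-2}}\Bigr)\chi(F(x))\prod_{i=1}^{m-2}\chi_i(t_i)
\end{equation}
have an elementary Fourier transform. If $F$ is homaloidal, then $D(F,\Ql)=(\alpha_1)+\dots+(\alpha_m)$ for some characters $\alpha_i$ of finite order. In this case (\ref{Ft}) has an elementary Fourier transform if and only if, for some ordering of the $\alpha_i$,
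$$\chi=\alpha_1^{-1},\qquad\chi_i=\alpha_1\alpha_{i+2}^{-1}\quad(1\le i\le m-2).$$
\end{cor}

\begin{proof}
Choose a compactification $\ov W$ in characteristic zero and spread it out. For almost all primes the numbers $\rho(F)$, $e(E^\circ)$ and $n_E$ are the same as in characteristic zero, and $m$ and the non-zero $n_E$ are prime to $p$.

In characteristic zero $\sum e(E^\circ)n_E=0$. Indeed, by \cite{AC} the sums of $e(E^\circ)|n_E|$ over $n_E>0$ and over $n_E<0$ both compute the Euler characteristic of the general fiber of $F|_W$. So if $F$ is homaloidal, Proposition \ref{campo} shows that $D(F,\Ql)$ has degree $m$ and consists of characters of finite order. It is effective by Lemma \ref{effective}.

Tensoring $L$ with $L_\chi(F)$ multiplies each $\alpha_i$ by $\chi$. By Proposition \ref{product}, the function (\ref{Ft}) has $\rho=\rho(F)$. If this number is 1, its divisor is
$$\sum_{i=1}^m(\chi\alpha_i)-\sum_{i=1}^{m-2}(\chi_i^{-1}).$$
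This divisor has degree 2, so it has the form $(1)\pm(\nu)$ exactly for the listed characters. Now apply Corollary \ref{large} with $d=2$.
\end{proof}

For relative invariants of regular prehomogeneous spaces, identities of this kind were found in \cite{KP2}. The corollary needs no group action. For example, it applies to the irreducible homaloidal forms of \cite{CRS}, which exist in four variables in every degree $m\ge3$.

\end{document}
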